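\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Complete intersection points on general surfaces]
{Complete intersection points on general surfaces in $\PP^3$:\\
a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlini, Chiantini and Geramita classified the triples $(a,b,c)$ for which a
general surface of large degree in $\PP^3$ contains a complete intersection of
type $(a,b,c)$. Their proof rests on many computer calculations. We give a short
proof by a single induction on the degree of the surface. We also correct the
statement: the types $(7,7,7)$ and $(7,7,8)$, which it excludes, occur on the
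general surface of every degree $d>c$. Their monotonicity conjecture follows as
a corollary.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. A $CI(a,b,c)$ is a subscheme of $\PP^3$ defined by a regular
sequence of forms of positive degrees $a,b,c$. Call a triple $a\le b\le c$
\emph{admissible} if it is, entry by entry, at most one of
\[
(4,\infty,\infty),\quad (5,11,\infty),\quad (5,12,12),\quad
(6,7,\infty),\quad (6,8,9),\quad (7,7,8).
\]

\begin{thm}\label{main}
Let $1\le a\le b\le c<d$.
\begin{enumerate}
\item[(i)] If $(a,b,c)$ is admissible, the general surface of degree $d$ in
$\PP^3$ contains a $CI(a,b,c)$.
\item[(ii)] If $(a,b,c)$ is not admissible and $d\ge a+b+c-3$, the general
surface of degree $d$ contains no $CI(a,b,c)$.
\end{enumerate}
\end{thm}

\subsection*{Previous work}
The main theorem of Carlini, Chiantini and Geramita
\cite[Theorem~1.2]{CCG} asserts (i) for the admissible triples with
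$a\le6$.\footnote{Statements and numbering refer to the arXiv version of
\cite{CCG}; I have not seen the journal version.}
For all other triples it asserts non-existence when $d\ge a+b+c-3$, except that
it requires $d\ge 2c+15$ for $(5,12,c)$ and $d\ge 2c+12$ for $(6,8,c)$.

The hard part is existence for $a=5,6$. In \cite{CCG} it is reduced to finitely
many cases, nearly three hundred before symmetry is taken into account. These are
checked by computing Hilbert functions of random ideals in CoCoA. I know of no
other proof. The problem is an instance of Fr\"oberg's conjecture for six forms
in four variables. Trung's theorem on that conjecture \cite{Trung} has degree
hypotheses that fail here once all six degrees are at least $5$. Wang's recent
computer-assisted results \cite{Wang} concern six forms of equal degree.

\subsection*{What is new}
\begin{enumerate}
\item The proof uses no computer and checks the rank of no particular matrix.
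One inductive step treats $a=5,6,7$ together, starting from the case $a\le4$,
which takes two lines.
\item The assertion of \cite{CCG} for $a\ge7$ is \emph{false} for $(7,7,7)$ and
$(7,7,8)$, and we prove existence for these types. Remark~\ref{error} locates
the error and gives an independent counterexample. Every other assertion of
\cite[Theorem~1.2]{CCG} is contained in Theorem~\ref{main}, with the bounds
$2c+15$ and $2c+12$ improved to $c+14$ and $c+11$.
\item The conjecture at the end of \cite{CCG} follows
(Section~\ref{conj}, which is not needed for Theorem~\ref{main}).
\end{enumerate}

The algebraic reformulation in Lemma~\ref{crit}, the dimension count, the use of
Stanley's theorem, and the idea of raising $d$ by multiplying by a linear form
come from \cite{CCG0,CCG}; we reprove what we need. Multiplying by a linear form
suffices only for $d>a+b+c-3$, and \cite{CCG} uses the computer for smaller $d$.
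Our observation is that for smaller $d$ it leaves a small cokernel, supported on
a plane, which a first-order perturbation fills. This is in the spirit of the
differential Horace method \cite{AH}. Lemma~\ref{plane} adapts the argument
behind Hopf's lemma on bilinear maps and Eisenbud's theorem on linear sections
of $1$-generic matrices \cite{Eis}.

\section{Preliminaries}

Let $R=\CC[x_0,\dots,x_3]$. Put $r_t=\binom{t+3}{3}$ and $s_t=\binom{t+2}{2}$
for $t\ge0$, and $r_t=s_t=0$ for $t<0$. We use three classical theorems.

\medskip\noindent
\textbf{Stanley's theorem} \cite{St}. \emph{Let $W$ be the quotient of $R$ by
four general forms of degrees $d_1,\dots,d_4$, let $\tau=\sum d_i-4$, and let
$0\le j<k$. Multiplication $W_j\to W_k$ by a general form of degree $k-j$ is
injective if $j+k\le\tau$, and surjective if $j+k\ge\tau$.}

This is the strong Lefschetz property of monomial complete intersections,
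combined with semicontinuity.

\medskip\noindent
\textbf{Uniform position} \cite{Ha}. \emph{If $X$ is a general plane section of
an integral curve in $\PP^3$, then subsets of $X$ of the same cardinality have
the same Hilbert function.}

In particular, if $h_X$ is the Hilbert function of $X$, a form of degree $t$
that vanishes at $h_X(t)$ points of $X$ vanishes on all of $X$.

\medskip\noindent
\textbf{Green's restriction theorem} (\cite{Gr}; see \cite{Cav} for this
formulation). \emph{Let $\gamma(n)$ be the number of monomials not involving
$x_3$ among the $n$ lexicographically largest monomials of $R_a$. If
$U\subset R_a$ is a subspace and $L$ is a general linear form, the image of $U$
in $(R/(L))_a$ has dimension at least $\gamma(\dim U)$.}

Let $0\le e\le a-3$. The first $r_e$ monomials of $R_a$ are those of
$x_0^{a-e}R_e$, and $s_e$ of them avoid $x_3$. If $e\ge2$, the last two of these
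$r_e$ monomials involve $x_3$. Of the next four monomials, only the third
involves $x_3$. Hence
\begin{equation}\label{green}
\begin{gathered}
\gamma(r_e+j)=s_e+j\quad(j=0,1,2),\qquad \gamma(r_e+4)=s_e+3,\\
\gamma(r_e-2)=s_e\quad\text{if } e\ge2.
\end{gathered}
\end{equation}

\subsection*{Notation}
Let $F,G,H$ be general forms of degrees $a\le b\le c$, and let $L$ be a general
linear form. Put
\[
A=R/(F,G,H),\qquad B=R/(F,G,L),\qquad D=R/(F,G,H,L),\qquad h(t)=\dim A_t.
\]
The ring $D$ is an Artinian complete intersection of length $abc$ and socle
degree $\sigma=a+b+c-3$. So the pairings
$D_j\times D_{\sigma-j}\to D_\sigma\cong\CC$ are perfect. Since
$h(t)=\sum_{j\le t}\dim D_j$ and $\dim D_j=s_j$ for $j<a$, we get
\begin{equation}\label{hf}
h(t)=abc-r_{\sigma-1-t}\qquad\text{for } t\ge b+c-3.
\end{equation}

Write $P(a,b,c;d)$ for the statement that the general surface of degree $d>c$
contains a $CI(a,b,c)$.

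\begin{lem}\label{crit}
$P(a,b,c;d)$ holds if and only if $(F,G,H,F',G',H')_d=R_d$ for some,
equivalently for general, forms of degrees $a,b,c,d-a,d-b,d-c$. If it fails, the
general surface of degree $d$ contains no $CI(a,b,c)$.
\end{lem}

\begin{proof}
The surface $M=0$ contains a $CI(a,b,c)$ exactly when $M=FF'+GG'+HH'$ with
$F,G,H$ a regular sequence. Regular sequences form a dense open set. So the
question is whether the map $(F,\dots,H')\mapsto FF'+GG'+HH'$ is dominant. In
characteristic zero this holds if and only if its differential is onto at some,
equivalently at a general, point. The image of the differential is
$(F,G,H,F',G',H')_d$.
\end{proof}

The condition in the lemma says that the map
\begin{equation}\label{map}
A_a\oplus A_b\oplus A_c\longrightarrow A_d,\qquad
(u,v,w)\longmapsto uF'+vG'+wH'
\end{equation}
is onto. The lemma also shows that $P(a,b,c;d)$ is unchanged if we replace each
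entry $x$ of the triple by $\min(x,d-x)$ and reorder. We call the result the
\emph{reduction} of the triple in degree $d$. Its entries are at most $d/2$, and
the reduction of an admissible triple is admissible.

\section{Non-existence}

Put $\delta=\delta(a,b,c)=h(a)+h(b)+h(c)-abc$.

\begin{lem}\label{count}
Let $5\le a\le b\le c$. Then $\delta\ge0$ if and only if $(a,b,c)$ is
admissible. For an admissible triple, $\delta\ge1$ if $b=c$, and $\delta\ge8$ if
$a=b=c$.
\end{lem}

\begin{proof}
Write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed equality holds or
not. Then
\begin{gather*}
h(a)=r_a-1-[a=b]-[a=c],\qquad h(b)=r_b-r_{b-a}-1-[b=c],\\
h(c)=abc-\tfrac12ab(a+b-4)+r_{a+b-c-4}-1.
\end{gather*}
The last formula is Riemann--Roch on the curve $F=G=0$, which has degree $ab$
and canonical bundle $\mathcal O(a+b-4)$. Adding, we find
\begin{equation}\label{delta}
\delta=\frac{a^3+11a}{3}-2-a(a-4)b+r_{a+b-c-4}-\nu,
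\end{equation}
where $\nu=[a=b]+[a=c]+[b=c]$.

Since $r_{a+b-c-4}-\nu\ge-1$, we have $\delta\ge57-5b>0$ for $a=5$, $b\le11$,
and $\delta\ge91-12b>0$ for $a=6$, $b\le7$.

By \eqref{delta}, $\delta(a,b,c)$ is non-increasing in $c$, and $\delta(a,b,b)$
is decreasing in $b$. Indeed, $\nu$ drops only at the first step, and by at most
$2$, while $r_{a-4}-r_{a-5}\ge3$ and $a(a-4)\ge5$. Next,
\[
\delta(a,a,a)=\tfrac12(-a^3+6a^2+11a-12)
\]
equals $34,27,8$ for $a=5,6,7$ and is negative for $a\ge8$. By monotonicity, the
following values of $\delta$ settle all the remaining cases.
\[
\begin{array}{c|rrrrrr}
(a,b)&(5,12)&(5,13)&(6,8)&(6,9)&(7,7)&(7,8)\\\hline
c=b&1&-4&5&-7&8&-11\\
c=b+1&-1&&0&&0&\\
c=b+2&&&-3&&-6&
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
For $d\ge\sigma$ we have $h(d)=abc$ by \eqref{hf}. Since $\delta<0$, the source
of \eqref{map} has smaller dimension than its target.
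\end{proof}

\begin{rem}\label{error}
For $a=b$, the proof of \cite[Theorem~5.1]{CCG} uses the polynomial
$-\frac23a^3+4a^2+\frac{11}3a-3$. This is the value of $\delta(a,a,c)$ for
$c\ge2a-3$; for smaller $c$ it omits the term $r_{a+b-c-4}$.

Here is a direct proof of $P(7,7,7;d)$ for $d\ge25$, independent of what
follows. The $343$ points $Z=V(F,G,H)$ are a general hyperplane section of the
curve $V(F,G)$ embedded by septics. By the general position theorem, any
$h(7)=117$ of them impose independent conditions on septics. As
$343\le3\cdot117$, we can split $Z$ into three sets of at most $117$ points.
Since $h(d-7)=343$, we can choose $F',G',H'$ whose restrictions to $Z$ are
nonzero exactly on the first, second and third set respectively. Then
\eqref{map} is onto.
\end{rem}

\section{A lemma in the plane}

\begin{lem}\label{plane}
Let $0\le e\le a-3$ and $d=\sigma-e$. Let $V\subset B_a$ and $T\subset D_d$ be
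subspaces with
\[
\dim V\ge s_e-\dim T\qquad\text{and}\qquad \dim V>s_{a+e-c}.
\]
Then $fV+T=D_d$ for general $f\in D_{d-a}$.
\end{lem}

\begin{proof}
The ring $B$ is the coordinate ring of $ab$ points in uniform position, and
$\dim B_e=s_e$, $\dim B_a\le s_a-1$. So nonzero elements $q\in B_e$ and
$v\in B_a$ vanish at no more than $s_e-1$ and $s_a-2$ of the points,
respectively. Since
\[
(s_e-1)+(s_a-2)\le s_{a-3}+s_a-3=a^2-1<ab,
\]
we have $qv\ne0$. Thus multiplication defines a morphism
\[
\mu:\PP(B_e)\times\PP(B_a)\longrightarrow\PP(B_{a+e}).
\]
It has finite fibres, because $\mu^*\mathcal O(1)=\mathcal O(1,1)$ is ample.

Put $n=\dim V$ and $Q=T^\perp\subset D_e=B_e$, so that $\dim Q\le n$. By
duality, $fV+T\ne D_d$ if and only if $fqV=0$ in $D_\sigma$ for some
$[q]\in\PP(Q)$. Let $\Sigma_\rho\subset\PP(Q)$ be the locally closed set on
which the image of $qV$ in $D_{a+e}$ has dimension $\rho$. For
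$[q]\in\Sigma_\rho$, the equation $fqV=0$ imposes $\rho$ independent linear
conditions on $f$, again by duality. So it suffices to show that
$\dim\Sigma_\rho<\rho$ whenever $\Sigma_\rho$ is nonempty.

For $\rho=n$ this holds because $\dim\PP(Q)<n$. For $\rho<n$, consider the pairs
$([q],[v])\in\Sigma_\rho\times\PP(V)$ with $qv=0$ in $D$. They form a set of
dimension $\dim\Sigma_\rho+n-\rho-1$, which $\mu$ maps into $\PP(HB_{a+e-c})$.
Therefore
\[
\dim\Sigma_\rho+n-\rho-1\le s_{a+e-c}-1\le n-2. \qedhere
\]
\end{proof}

\section{Existence}

We prove Theorem~\ref{main}(i) by induction on $d$, for all admissible triples
at once. Passing to the reduction, we may assume that $2c\le d$.

Suppose $a\le4$; this covers all $d\le9$. For general $H'$ of degree $d-c$, the
ring $W=A/(H')$ has socle degree $a+b+d-4\le b+d$. By Stanley's theorem
$G'W_b=W_d$ for general $G'$ of degree $d-b$, so \eqref{map} is onto.

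Now let $a\ge5$. Then $c<d-1$, and $P(a,b,c;d-1)$ holds by induction. From now
on $F',G',H'$ denote general forms of degrees $d-1-a$, $d-1-b$, $d-1-c$, and $L$
is general with respect to all six forms. The map
\[
\Phi:A_a\oplus A_b\oplus A_c\longrightarrow A_{d-1},\qquad
\Phi(u,v,w)=uF'+vG'+wH',
\]
is onto. Let $K$ be its kernel.

\begin{claim}
There are $f\in R_{d-a}$ and $g\in R_{d-b}$ such that $\Psi(u,v,w)=fu+gv$
induces a surjection from $K$ to $D_d=A_d/LA_{d-1}$.
\end{claim}

The Claim completes the induction. Indeed, choose a complement $K'$ of $K$, and
consider the map to $A_d$ that equals $L\Phi+t\Psi$ on $K'$ and $\Psi$ on $K$.
By the Claim it is onto for $t=0$, hence for some $t\ne0$. For $t\ne0$ it has
the same image as $L\Phi+t\Psi$. The latter is the map \eqref{map} for the forms
\[
LF'+tf,\qquad LG'+tg,\qquad LH',
\]
so $P(a,b,c;d)$ holds by Lemma~\ref{crit}.

\begin{proof}[Proof of the Claim]
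Put
\[
i=b+c+1-d\le1,\qquad e=\sigma-d=a-4+i\le a-3.
\]
If $e<0$ then $D_d=0$, so assume $e\ge0$. By \eqref{hf} we have
$h(d-1)=abc-r_e$, and hence
\[
\dim K=r_e+\delta.
\]

\emph{Step 1: project $K$ to its first coordinate.}
The ring $W=A/(H')$ has socle degree $a+b+d-5\ge b+(d-1)$. So multiplication by
$G'$ from $W_b$ to $W_{d-1}$ is injective, by Stanley's theorem. If
$(0,v,w)\in K$, it follows that $v=pH'$ for some $p\in R_i$. Then $w=-pG'$,
because $H'$ is not a zero divisor on $A$. Thus the kernel of the projection
$K\to A_a$ consists of the Koszul relations
\[
(0,\,pH',\,-pG'),\qquad p\in R_i.
\]
Let $U\subset R_a$ be the preimage of the image of this projection, and let
$m=\dim(F,G,H)_a$ be the number of entries of $(a,b,c)$ equal to $a$. Then
\[
\dim U\ge r_e+\delta-r_i+m.
\]

\emph{Step 2: restrict to the plane.}
Let $V$ be the image of $U$ in $B_a$. Since $\dim(F,G)_a=\min(m,2)$, Green's
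theorem gives $\dim V\ge\gamma(\dim U)-\min(m,2)$. Lemma~\ref{count} and
\eqref{green} now give the following bounds. In the last row, $i=1$ forces $b=c$
and $e=a-3\ge2$.
\[
\begin{array}{l|c|c|c|l|l}
\text{case}&m&r_i&\delta\ge&\dim U\ge&\dim V\ge\\\hline
a=c&3&\le4&8&r_e+4&s_e+1\\
a<c,\ i<0&1\text{ or }2&0&0&r_e+m&s_e\\
a<c,\ i=0&1\text{ or }2&1&0&r_e+m-1&s_e-1\\
a<c,\ i=1&1&4&1&r_e-2&s_e-1
\end{array}
\]
In every row $\dim V>s_{a+e-c}$. This is clear in the first row. In the others,
$s_{a+e-c}\le s_{e-1}=s_e-e-1$, and $e\ge1$ when $i\ge0$.

\emph{Step 3: apply Lemma~\ref{plane}.}
If $i<0$, then $\dim V\ge s_e$. The lemma with $T=0$ gives $f$ such that
$fV=D_d$, and we take $g=0$.

If $i\ge0$, then $\dim V\ge s_e-1$, and a Koszul relation supplies the missing
dimension. The general form $H'$ is nonzero in $D$, since its degree is less
than $\sigma$. The socle of $D$ lies in degree $\sigma\ge d$, so the subspace
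$H'D_{c+1}$ of $D_d$ is nonzero. As $R_{c+1}=R_iR_{d-b}$, there are $p\in R_i$
and $g_0\in R_{d-b}$ with $\xi=pg_0H'\ne0$ in $D_d$. The lemma with $T=\CC\xi$
gives $f$ such that $fV+T=D_d$. Hence the map
\[
(u,v,w)\longmapsto fu+\varepsilon g_0v
\]
sends $K$ onto $D_d/T$ for $\varepsilon=0$, and therefore for some
$\varepsilon\ne0$. It also sends $(0,pH',-pG')\in K$ to $\varepsilon\xi$. So it
sends $K$ onto $D_d$, and we take $g=\varepsilon g_0$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The monotonicity conjecture}\label{conj}

In \cite[Section~7]{CCG} it is conjectured that for each triple there is a
number $d(a,b,c)\le\infty$ such that, for $d>c$, the statement $P(a,b,c;d)$
holds if and only if $d<d(a,b,c)$. This is equivalent to part (ii) below.

\begin{cor}
\textup{(i)} Suppose that $2c\le d$, that $P(a,b,c;d)$ holds, and that $(a,b,c)$
is not admissible. Then $d=2c$, and $(a,b,c)$ is one of
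\[
(5,12,13),\quad(5,13,13),\quad(6,9,9),\quad(7,8,8),\quad(8,8,8).
\]
\textup{(ii)} For any $a\le b\le c<d-1$, the statement $P(a,b,c;d)$ implies
$P(a,b,c;d-1)$.
\end{cor}

\begin{proof}
(i) Surjectivity of \eqref{map}, together with \eqref{hf}, gives
$\delta+r_{\sigma-1-d}\ge0$. Since $d\ge2c$, the number
$\delta^+=\delta+r_{a+b-c-4}$ is then non-negative. By \eqref{delta}, $\delta^+$
has the two monotonicity properties used in Lemma~\ref{count}. Moreover
\[
\delta^+(a,a,a)=\tfrac13(-a^3+6a^2+22a-21)<0\qquad\text{for } a\ge9,
\]
and $\delta^+$ takes the following values.
\[
\begin{array}{cr|cr|cr}
(5,12,14)&-2&(5,13,14)&-5&(5,14,14)&-5\\
(6,8,10)&-2&(6,9,10)&-8&(6,10,10)&-9\\
(7,7,9)&-2&(7,8,9)&-10&(7,9,9)&-12\\
(8,8,9)&-19&(8,9,9)&-21&&
\end{array}
\]
The only non-admissible triples left are the five listed. For these, if $d>2c$,
then $\delta+r_{\sigma-1-d}\le\delta+r_{a+b-c-5}$, which equals
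$-1,-3,-3,-1,-6$ respectively. So $d=2c$.

(ii) Let $\theta$ and $\theta'$ be the reductions of $(a,b,c)$ in degrees $d$
and $d-1$. Then $\theta'\le\theta$ entry by entry, so $\theta'$ is admissible if
$\theta$ is. Otherwise $\theta$ is one of the five triples in (i), and its
largest entry is $d/2$. All entries of $\theta'$ are less than $d/2$. So
$\theta'$ is at most $(5,12,12)$, $(6,8,8)$ or $(7,7,7)$, and is again
admissible. Now apply Theorem~\ref{main}(i).
\end{proof}

Thus, up to reduction, $P(a,b,c;d)$ is determined for all $a\le b\le c<d$ apart
from the five quadruples in (i). We do not decide those five here; neither
Theorem~\ref{main} nor the conjecture depends on them.

\end{document}
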